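\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Acylindrical surfaces and Turaev genus]{Acylindrical surfaces and the Turaev genus of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Menasco's meridian lemma to all knots, with an error term linear in the Turaev genus $t$. If a closed surface in a knot complement is incompressible and meridionally incompressible, then the side not containing the knot has hyperbolic volume at most $48v_8(t-1)$. If the surface is acylindrical, this side has an ideal triangulation with fewer than $48t$ tetrahedra, and the genus of the surface is less than $48t$. It follows that for each $t$ only finitely many closed hyperbolic surfaces occur as embedded totally geodesic surfaces, and that a hyperbolic knot has a number of acylindrical surfaces bounded in terms of $t$ alone. Finally, we construct knots of bounded braid index with acylindrical surfaces of unbounded genus. They show that linear growth is optimal, and that the bridge number gives no bound.
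\end{abstract}

\maketitle

\section{Introduction}

A closed incompressible surface in the exterior of a knot is {\it acylindrical} if cutting the exterior along it leaves no essential annulus. The main examples are the closed embedded totally geodesic surfaces in hyperbolic knot complements. Hass \cite{H} showed that a hyperbolic 3-manifold contains only finitely many acylindrical surfaces, and that their genus is bounded linearly by the volume.

Eudave-Mu\~noz and Neumann-Coto \cite{EN} asked which topological measures of complexity can replace the volume. For knots they proposed the crossing number, the bridge number and the tunnel number. They found linear bounds in terms of the number of crossings, or of rational tangles, in a projection, and they showed that the tunnel number gives no bound. The bridge number was left open. Ichihara and Ozawa \cite{IO} had excluded such surfaces for 3-bridge knots.

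A second line of work starts from the meridian lemma of Menasco \cite{Me}: every closed incompressible surface in the complement of an alternating knot is meridionally compressible, and hence is not acylindrical. The lemma has been extended to almost alternating knots \cite{ABB}, toroidally alternating knots \cite{Ad}, knots made of two alternating tangles \cite{EN} and algebraically alternating knots \cite{O}. Menasco and Reid \cite{MR} conjectured that no hyperbolic knot complement contains a closed embedded totally geodesic surface, but DeBlois, Gharagozlou and Hoffman \cite{DGH} have found counterexamples. So these surfaces are absent near the alternating knots and present elsewhere. It is natural to ask whether the distance from the alternating knots controls them.

We show that it does, when distance is measured by the Turaev genus $t$. This invariant vanishes exactly for alternating knots, and it is at most the number of crossing changes that make any diagram alternating. Let $F$ be a closed surface, incompressible and meridionally incompressible in the complement of a knot, and let $X$ be the side of $F$ that does not contain the knot. Our main result, Theorem \ref{main}, says that
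$$\Vol(X)\le 48\,v_8\,(t-1),$$
where $\Vol(X)$ is the volume of the hyperbolic part of $X$ and $v_8$ is the volume of the regular ideal octahedron. If $F$ is acylindrical of genus $g\ge2$, then $X$ has an ideal triangulation with $n$ tetrahedra, where
$$g\le n\le 48t-62.$$
The knots of a given Turaev genus can have arbitrarily large volume and crossing number, so these bounds do not follow from \cite{H} or \cite{EN}. Read backwards, they are geometric lower bounds for the Turaev genus, whereas the usual lower bounds come from knot homologies (see \cite{CK}).

Theorem \ref{finite} gives two finiteness statements. For each $t$, only finitely many closed hyperbolic surfaces embed totally geodesically in complements of knots of Turaev genus $t$. This is a form of the Menasco--Reid conjecture that holds for all knots. Moreover, the number of acylindrical surfaces in a hyperbolic knot complement is bounded by a function of $t$. Other counts of essential surfaces, such as that of Lackenby and Tsvietkova \cite{LT}, grow with the volume.

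Theorem \ref{braids} settles the remaining case of the question in \cite{EN}. There is a braid whose powers close to knots with acylindrical surfaces of linearly growing genus. So neither the bridge number nor the braid index gives a bound, and Theorem \ref{main} is optimal up to the value of the constants.

The proof starts from Menasco's standard position, with some Conway spheres treated as large crossings, as in \cite{EN} and \cite{O}. As in \cite{EN}, we count the places where the sheets of $F$ are not parallel. The new point is to count them only on the side away from the knot, where their number is controlled by the innermost curves of Menasco's argument. To pass to the Turaev genus we prove a quantitative form of the finiteness theorem of Armond and Lowrance \cite{AL} for diagrams of given Turaev genus (see also Kim \cite{K}).

\section{Bounds in terms of non-alternating edges}

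Throughout, $L$ is a knot or a non-split link in $S^3$, so its exterior is irreducible. Closed surfaces have no sphere components. A closed surface $F\subset S^3-L$ is {\it meridionally incompressible} if no disc $E$ with $E\cap F=\partial E$ meets $L$ transversely in a single point.

Call a non-empty compact 3-dimensional submanifold $X\subset S^3-L$ {\it m-essential} if $\partial X$ is incompressible and meridionally incompressible in $S^3-L$. Call it {\it acylindrical} if, in addition, $\partial X$ is connected of genus at least 2 and $X$ contains no essential annulus. If $F$ is an acylindrical surface of genus at least 2 in the exterior of a knot, then its side away from the knot is acylindrical in this sense, because a meridional compression would give an essential annulus from $F$ to the knot.

Let $2X$ be the double of $X$ along $\partial X$, and put $\Vol(X)=\frac12v_3\|2X\|$. Here $\|\cdot\|$ is the Gromov norm and $v_3$ is the volume of the regular ideal tetrahedron. By \cite{T1}, $\Vol(X)$ is the volume of the hyperbolic part of $X$, with totally geodesic boundary, and it is positive if $X$ is acylindrical. The Gromov norm vanishes for Seifert manifolds. It is multiplicative under finite covers, additive under connected sum, and subadditive under gluing along tori, compressible or not \cite{G}.

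The complexity of a compact 3-manifold is the least number of true vertices of an almost simple spine. It does not change when balls are removed. An irreducible, $\partial$-irreducible manifold with boundary, other than the ball, with no essential annuli, has an ideal triangulation whose number of tetrahedra equals its complexity \cite[Theorem 2.2.4]{Ma}.

An edge of a diagram is {\it non-alternating} if its ends are both overcrossings or both undercrossings. The two types occur in equal numbers.

\begin{theorem}\label{edges}
Suppose that $L$ has a diagram with $2m$ non-alternating edges, and let $X\subset S^3-L$ be m-essential. Then $\Vol(X)\le(4m-8)v_8$. If $X$ is acylindrical and $\partial X$ has genus $g$, then $X$ has an ideal triangulation with $n$ tetrahedra, where $g\le n\le 4m-14$.
\end{theorem}

We prove this in a relative form, which is needed in Section 3.

Let $D$ be a diagram of $L$ on the sphere $S$, with at least one crossing. A {\it Conway circle} is a circle in $S$ that crosses $D$ in four points of its edges. Fix a family of disjoint Conway circles, possibly empty, and draw also a small circle around each crossing. We may take all these circles to be the equators of disjoint round spheres in $S^3$. The small spheres bound {\it bubbles}, each containing an overstrand and an understrand, and outside the bubbles $L$ lies in $S$. Every sphere meets $L$ in four {\it punctures}, which divide its equator into four arcs called {\it corners}.

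The spheres over the Conway circles cut $S^3$ into {\it pieces}. The complement of a piece $N$ is a union of balls, the {\it holes} of $N$. Collapsing the holes and bubbles of $N$ to points turns $D$ into a connected 4-valent plane graph. We refer to its edges and faces as the edges and faces of $N$. The faces are discs, bounded by edges and corners. They divide the part of $N$ outside the bubbles into two balls $B_+$ and $B_-$. The sphere $S_+=\partial B_+$ is made of the faces, the edges, and the upper hemispheres of the bubbles and holes, and likewise for $S_-$.

An edge of $N$ is {\it low} if neither of its ends is at an overstrand. So each end of a low edge is at an understrand or at a hole.

\begin{lemma}\label{position}
Let $X$ be m-essential and $F=\partial X$. After an isotopy in $S^3-L$ the following hold.
\begin{enumerate}
\item Each curve of $F$ on a sphere separates the punctures into two pairs and meets the equator minimally.
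\item For each component $Z$ of the complement of all the spheres, $F\cap Z$ is incompressible in $Z-L$.
\item $F$ meets each bubble in parallel saddles that separate the two strands.
\item $F$ meets the faces in arcs joining different corners, and meets the balls $B_\pm$ in discs.
\item $X$ meets each sphere in annuli. If $X$ is acylindrical, they are compressible in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimize the total number of curves of $F$ on the spheres. The later isotopies will not change this number. An innermost curve bounding a disc without punctures could be removed, by incompressibility and irreducibility. An innermost curve around one puncture would give a meridional compression. So each curve separates the punctures into pairs.

The boundary of a compressing disc for $F\cap Z$ would bound a disc in $F$ that leaves $Z$, and exchanging the two discs would remove some curves. This proves (2).

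If $F$ meets a sphere, it cuts it into annuli and two twice-punctured discs, and $X$ contains no punctures. If one of the annuli in $X$ were $\partial$-parallel in $X$, pushing $F$ across the parallelism would remove at least two curves. This proves (5).

Now let $E$ be a disc in $S^3-L$ with interior disjoint from $F$ and from the spheres, bounded by an arc in $F$ and an arc $\beta$ in a sphere $\Sigma$. We claim that
\begin{equation}\label{star}
\beta\text{ cuts off a disc without punctures from }\Sigma-F.
\end{equation}
Pushing $F$ across $E$ changes $F\cap\Sigma$ by a band along $\beta$. If $\beta$ joined two different curves, their number would drop. If $\beta$ separated the punctures of a twice-punctured disc, we would get a meridional compression. The only other possibility is (\ref{star}).

In a bubble, the overstrand and an arc of the upper hemisphere bound a disc, and the understrand and an arc of the lower hemisphere bound a disjoint disc. By (2) and (\ref{star}), innermost curves and outermost arcs of $F$ in these two discs can be removed. Then the part of $F$ in the bubble is an incompressible surface in the ball obtained by cutting along the two discs. This gives (3). Isotope the curves on the remaining spheres to meet the equators minimally, which gives (1).

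Closed curves of $F$ in the faces can be removed using (2). An outermost arc with both ends on one corner would contradict (\ref{star}) and (1). Finally, the boundary of a compressing disc for $F\cap B_\pm$ would bound a disc in $F$ that misses the spheres, by (2). That disc misses the faces, since there are no closed curves left, so it lies in $B_\pm$. Hence $F\cap B_\pm$ is incompressible in a ball and consists of discs.
\end{proof}

For a piece $N$ and $W=X\cap N$, let $2W$ be the double of $W$ along $F\cap N$, and put $\Vol(W)=\frac12v_3\|2W\|$. The boundary of $2W$ consists of tori, and $\Vol(X)$ is at most the sum of the numbers $\Vol(W)$ over all pieces.

\begin{proposition}\label{count}
Let $X$ be as in Lemma \ref{position}, let $N$ be a piece with $\lambda$ low edges, and suppose that $W=X\cap N$ is not empty. Then $\Vol(W)\le(4\lambda-8)v_8$. If a 2-handle is attached to $W$ along each annulus of $W\cap\partial N$, every component of the result has complexity at most $\max(0,4\lambda-14)$.
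\end{proposition}

\begin{proof}
The surface $F$ meets $S_+$. Otherwise it would miss $N$, by Lemma \ref{position}, and $W$ would be empty.

The arcs of $F$ cut the faces and the upper hemispheres into discs, which we call {\it tiles}. A tile that touches no puncture is a $2k$-gon whose sides lie alternately on $F$ and on corners, and $k\ge2$ by (1) and (4). Each side on a corner is shared by one tile in a face and one tile in a hemisphere. So a component $R$ of $S_+$ cut along $F$ that contains no edge satisfies
\begin{equation}\label{tiles}
\chi(R)=\sum_{\text{tiles in }R}\Bigl(1-\frac k2\Bigr)\le0.
\end{equation}
This applies to every component of $X\cap S_+$. By (1) and (5), the tiles of $X$ in the hemispheres are rectangles. Hence $\chi(X\cap S_+)=-\nu/2$, where $\nu$ is the sum of $k-2$ over the tiles of $X$ in the faces.

\begin{claim}
Every disc component $R$ of $S_+$ cut along $F$ contains a low edge.
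\end{claim}

By (\ref{tiles}), $R$ contains some number $a>0$ of edges. Suppose that none is low. Let $Z$ be the set of crossings at which some edge in $R$ meets an overstrand.

Suppose that the bubble of a crossing in $Z$ meets $F$. Then $R$ contains the middle tile of its upper hemisphere, which is bounded by two arcs of the top saddle. Take an arc $\alpha$ in this tile joining these two arcs. With an arc in the saddle, $\alpha$ bounds a disc in the bubble that meets the overstrand once. Since $R$ is a disc, it cobounds a ball in $B_+$ with a disc of $F$, and this ball has interior disjoint from $F$. So $\alpha$ also bounds a disc in $B_+$ with an arc in $F$. The two discs form a meridional compression, which is impossible.

Therefore the bubbles of $Z$ miss $F$, and all four edges at each crossing of $Z$ lie in $R$. Counting ends of edges gives $4|Z|\le2a$. On the other hand, every edge in $R$ has an end at an overstrand of $Z$, so $a\le2|Z|$. Thus equality holds, and every end of an edge in $R$ is at a crossing of $Z$. The graph of $N$ is connected, so $N$ has no holes and $F$ misses all its bubbles. By (4), $F$ misses $S_+$. This contradiction proves the claim.

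\smallskip
Only disc components have positive Euler characteristic, and by the claim there are at most $\lambda$ of them. So $2=\chi(S_+)\le\lambda-\nu/2$, that is,
\begin{equation}\label{nu}
\nu\le2\lambda-4.
\end{equation}

Next we build a spine. In each tile of $X$ in a face choose a tree with $k-2$ trivalent vertices and one endpoint on each of the $k$ corner sides. Join the endpoints by the core arcs of the rectangles in the upper hemispheres. This gives a spine $G_R$ for each component $R$ of $X\cap S_+$. It is a circle or a connected trivalent graph, and these graphs have $\nu$ vertices in total. The lower hemispheres give similar graphs in $S_-$, with the same $\nu$ vertices.

Each component $R$ of $X\cap S_\pm$ lies in the boundary of one component of $X\cap B_\pm$. This component is a ball, and the rest of its boundary consists of discs of $F$. Identify it with the unit ball, and let $P_R$ be the union of the radial product $G_R\times[\frac12,1]$ and the sphere of radius $\frac12$. Each component of $X$ in a bubble is a product between two saddles, and we take its middle disc.

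These discs and the $P_R$ fit together to form a simple polyhedron $P$ with $2\nu$ true vertices. Its boundary consists of the cores of the annuli $W\cap\partial N$. It is a spine of the manifold obtained from $W$ by removing a small ball inside each of the spheres of radius $\frac12$.

Removing these balls changes $2W$ only by summands $S^1\times S^2$. The double of the thickening of $P$ splits along tori into Seifert manifolds and a hyperbolic manifold made of two regular ideal octahedra for each true vertex of $P$; see Costantino and Thurston \cite[Theorem 3.37 and its proof]{CT}. So $\Vol(W)\le2\nu v_8$, and (\ref{nu}) gives the first assertion.

Attaching the 2-handles caps off $\partial P$ with discs and creates no vertices. We can restore each removed ball by deleting one open face of $G_R$ from the corresponding sphere. The vertices on that face then stop being true vertices. If $G_R$ has two vertices, some face contains both. If it has more, it contains a path of two edges through three distinct vertices. These edges are adjacent at a trivalent vertex, so they lie on a common face. Thus we obtain an almost simple spine with at most $2\max(0,\nu-3)$ true vertices, and (\ref{nu}) gives the second assertion.
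\end{proof}

\begin{proof}[Proof of Theorem \ref{edges}]
Use no Conway circles. The only piece is $S^3$, and it has $m$ low edges. Proposition \ref{count} bounds the volume and the complexity of $X$. If $X$ is acylindrical, its complexity $n$ is the number of tetrahedra in an ideal triangulation, so $0<n\le4m-14$. This triangulation has at least one edge, so $1-g=\chi(X)\ge1-n$.
\end{proof}

For $m=0$, inequality (\ref{nu}) is impossible, which is Menasco's lemma. For $m=2$ it gives $\nu=0$. Then $X$ is an $I$-bundle over a closed surface in $S^3$, and $\partial X$ cannot be connected. This recovers the meridian lemma for almost alternating knots \cite{ABB}. Changing $d$ crossings of an alternating diagram gives $m\le2d$, so we have the following.

\begin{corollary}
Suppose that the exterior of a knot $K$ contains an acylindrical surface of genus $g\ge2$. Then every diagram of $K$ has at least eight non-alternating edges, and at least $(g+14)/8$ of its crossings must be changed to make it alternating.
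\end{corollary}

\section{Bounds in terms of the Turaev genus}

Let $D$ be a connected diagram with $c$ crossings, and let $s_A$ and $s_B$ be the numbers of circles in its all-$A$ and all-$B$ states. The {\it Turaev genus} of $D$ is $t(D)=\frac12(c+2-s_A-s_B)$. The Turaev genus of $L$ is the minimum over its diagrams \cite{Tu}, \cite{CK}. A diagram of Turaev genus one can have arbitrarily many non-alternating edges, so Theorem \ref{edges} does not apply directly.

\begin{theorem}\label{main}
Let $L$ have Turaev genus $t$, and let $X\subset S^3-L$ be m-essential. Then $\Vol(X)\le48v_8(t-1)$. If $X$ is acylindrical and $\partial X$ has genus $g$, then $X$ has an ideal triangulation with $n$ tetrahedra, where $g\le n\le48t-62$.
\end{theorem}

The proof is based on three lemmas. A diagram is {\it prime} if no circle meeting it in two points has crossings on both sides. A piece is a {\it ring} if it has no bubbles and its graph is a cycle with every edge doubled, embedded in the usual way. This is the form left by removing the rational tangles from a Montesinos link.

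\begin{lemma}\label{cut}
Let $D$ be a prime non-alternating diagram and $t=t(D)$. Then $t\ge1$, and there is a family of Conway circles such that every piece, with at most one exception, is a ring or has two low edges. The exceptional piece has at most $12(t-1)$ low edges.
\end{lemma}

\begin{proof}
Let $G\subset S$ be the graph dual to the non-alternating edges of $D$. It has a vertex in each face of $D$ that has such an edge. This is the non-alternating spine of Bae and Morton \cite{BM}. Let it have $V$ vertices and $e$ edges.

The checkerboard colouring shows that $G$ is bipartite. It has no multiple edges, because $D$ is prime. Around a face of $D$ the two types of non-alternating edges occur alternately. So every vertex of $G$ has even degree, and the two edges at a vertex of degree 2 have different types.

Each angle of a face of $D$ is used by exactly one circle of the all-$A$ or all-$B$ state. Such a circle follows the boundary of a face until it comes to a non-alternating edge, where it passes to the face on the other side. So $c+2-V$ of the state circles go around faces with no such edge. The others correspond to the {\it zigzags} of $G$, the closed walks that turn alternately as far left and as far right as possible. Each edge of $G$ is traversed twice by zigzags. If there are $s$ zigzags, then $s_A+s_B=c+2-V+s$, so $2t=V-s$.

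For a component $U$ of $S-G$, let $|U|$ be the total length of its boundary. For a zigzag $\gamma$, let $|\gamma|$ be its length. Put
$$\kappa(U)=\tfrac12|U|-2\chi(U),\qquad\kappa(\gamma)=\tfrac12|\gamma|-2.$$
We have $\sum|U|=\sum|\gamma|=2e$ and $\sum\chi(U)=2-V+e$. Therefore
$$\sum_U\kappa(U)+\sum_\gamma\kappa(\gamma)=(2V-e-4)+(e-2s)=4(t-1).$$

All the closed walks involved have even length at least 4. So every term is non-negative, and $t\ge1$. A term vanishes only for a disc or a zigzag of length 4, and then the walk is an embedded 4-cycle. We call such a disc a {\it square}. In every other case the length is at most $6\kappa$. Call an edge {\it flat} if both adjacent components of $S-G$ are squares and both zigzags through it have length 4. It follows that at most $24(t-1)$ edges are not flat.

Call a vertex $y$ {\it flat} if it has degree 2, it lies on two squares, and the vertex opposite to $y$ in each of them has degree 2.

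\begin{claim}
Every flat edge has a flat endpoint.
\end{claim}

Let $xy$ be flat, and let $Q=xyzw$ be a zigzag through it. The turns of $Q$ lie alternately on its two sides. So the other edges at $x$ and $z$ all leave $Q$ on one side, which we call the inside, and those at $y$ and $w$ all leave on the outside.

Let $w'xyz'$ be the second zigzag through $xy$. It turns on the inside at $x$ and on the outside at $y$. If $x$ and $y$ both had degree greater than 2, then $w'$ would lie strictly inside $Q$ and $z'$ strictly outside, because $G$ is bipartite with no multiple edges. This is impossible, as $w'$ and $z'$ are adjacent. So we may assume that $y$ has degree 2.

The square on the outside of $xy$ then has the path $wxyz$ in its boundary, so it is the whole outside of $Q$. Hence $w$ has degree 2. The same argument applied to the second zigzag shows that $w'$ has degree 2. So $y$ is flat, which proves the claim.

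\smallskip
A flat vertex with neighbours $x$ and $z$ belongs to a maximal {\it chain} $y_0,y_1,\dots,y_k$, with $k\ge2$. By this we mean that the $y_i$ have degree 2, each $xy_{i-1}zy_i$ bounds a square, and $y_1,\dots,y_{k-1}$ are flat.

If a chain closes up, its squares fill $S$. Draw a Conway circle just inside the boundary of each square. The piece between the circles is a ring. The piece inside a square has only alternating edges, apart from the four that end at its hole. Two of these are of each type, so it has two low edges.

Otherwise, in each chain $x$ and $z$ have degree greater than 2, the vertices $y_0$ and $y_k$ are not flat, and the squares form a disc $\Delta$. Different chains have no square in common. Their discs have no boundary edge in common either, since the end vertex on that edge would be flat. For each chain draw a Conway circle just inside $\partial\Delta$, and inside it a Conway circle just inside the boundary of each square. As before, this produces a ring and some pieces with two low edges.

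One piece remains, outside all the discs $\Delta$. Each of its edges is an edge of $D$, or an edge of $D$ cut at one end. So its low edges correspond to the edges of $G$ of the undercrossing type that have no flat endpoint. Each flat vertex has one edge of each type, so these are half of the edges with no flat endpoint. By the claim there are at most $12(t-1)$ of them.
\end{proof}

\begin{lemma}\label{ring}
If $X$ is as in Lemma \ref{position} and $N$ is a ring, then $\Vol(X\cap N)=0$.
\end{lemma}

\begin{proof}
The double cover $\widetilde N$ of $N$ branched along $L\cap N$ is the product of a planar surface and a circle \cite{Mo}. Let $\widetilde F$ and $\widetilde W$ be the preimages of $F\cap N$ and $W=X\cap N$.

If $\widetilde F$ were compressible, the equivariant loop theorem would give a compressing disc that is either disjoint from its translate or invariant with one fixed point. It would project to a compression of $F\cap N$ or to a meridional compression of $F$ (compare \cite{GL}). So $\widetilde F$ is incompressible. Its boundary curves are essential in $\partial\widetilde N$, by (1) of Lemma \ref{position}.

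After an isotopy, $\widetilde F$ is the union of a horizontal or vertical surface and some $\partial$-parallel annuli lying in a collar of $\partial\widetilde N$ \cite{W1}. In each component of the collar, $\widetilde F$ consists of annuli of a single slope, so it is vertical in some Seifert fibration of that component. Cut $\widetilde W$ along the inner boundary of the collar. Each resulting part is an $I$-bundle with horizontal boundary in $\widetilde F$, or a Seifert manifold in which $\widetilde F$ is vertical. So $2\widetilde W$ is a union of Seifert manifolds along tori, and its Gromov norm is zero. Since $W$ misses $L$, the manifold $2\widetilde W$ is an unbranched cover of $2W$.
\end{proof}

\begin{lemma}\label{annulus}
Let $M$ be a compact orientable 3-manifold in which every sphere separates. Let $A$ be a properly embedded annulus whose boundary curves bound discs in $\partial M$. Then $A$ separates $M$. If a 2-handle is attached along $A$ to each side, then $M$ is the connected sum of the two resulting manifolds, up to removing balls.
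\end{lemma}

\begin{proof}
One boundary curve of $A$ bounds a disc $E_0\subset\partial M$ that does not contain the other. Pushing $E_0$ into $M$ turns $A\cup E_0$ into a properly embedded disc $E$ whose boundary is trivial in $\partial M$. So $E$ separates, and hence so does $A$.

Let $M'$ be the side of $A$ containing $E_0$, and $M''$ the other side. The disc $E$ cuts $M$ into a copy of $M'$ and a copy of $M''$ with a 2-handle attached along $A$. As $\partial E$ is trivial, one of the two copies of $E$ lies on a boundary sphere. So this boundary connected sum is, up to balls, a connected sum. Finally, the core of $A$ is trivial in $\partial M'$, so attaching a 2-handle to $M'$ along $A$ only removes a ball from it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a diagram $D$ with $t(D)=t$. If it is not prime, it is a connected sum of diagrams $D_1$ and $D_2$ with fewer crossings, and $t(D)=t(D_1)+t(D_2)$. As in Lemma \ref{position}, $\partial X$ can be isotoped off the decomposing sphere. Then $X=X_1\sqcup X_2$, with one part on each side.

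Each non-empty $X_i$ is m-essential for the link of $D_i$. Indeed, a compressing or meridionally compressing disc for it could be pushed off the ball that replaces the other summand. By induction it is enough to prove the bounds, with $t(D)$ in place of $t$, when $D$ is prime. By Theorem \ref{edges}, $D$ is not alternating.

Take the Conway circles of Lemma \ref{cut} and isotope $X$ as in Lemma \ref{position}. The rings contribute no volume, by Lemma \ref{ring}, and neither do the pieces with two low edges, by Proposition \ref{count}. The exceptional piece contributes at most $48v_8(t-1)$. This proves the first assertion.

Suppose that $X$ is acylindrical. The annuli in which it meets the spheres over the Conway circles are compressible, so their boundary curves bound discs in $\partial X$. Apply Lemma \ref{annulus} to these annuli one at a time. After each step the boundary curves of the remaining annuli still bound discs in the boundary, and all spheres still separate.

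As $X$ is irreducible, it is one of the resulting summands. So for some piece $N$ it is obtained from a component $W_0$ of $X\cap N$ by attaching 2-handles along $W_0\cap\partial N$ and filling boundary spheres with balls. Then $2X$ is a Dehn filling of $2W_0$, up to summands $S^1\times S^2$, and $\Vol(W_0)\ge\Vol(X)>0$. So $N$ is the exceptional piece. By Proposition \ref{count} the complexity of $X$ is at most $\max(0,48(t-1)-14)$. We conclude as in Theorem \ref{edges}.
\end{proof}

\begin{corollary}
Let $K$ be a hyperbolic knot of Turaev genus $t$. If $F_1,\dots,F_k$, with $k\ge1$, are disjoint closed embedded totally geodesic surfaces in $S^3-K$, of genera $g_1,\dots,g_k$, then $\sum(g_i-1)\le48(t-1)$.
\end{corollary}

\begin{proof}
Let $X$ be the union of the compact sides of the $F_i$. It is m-essential and has totally geodesic boundary. Cut it along the $F_i$ that lie in its interior. By Miyamoto \cite{Mi}, a hyperbolic manifold $M$ with totally geodesic boundary has volume at least $\frac12v_8|\chi(\partial M)|$. So $\Vol(X)\ge v_8\sum(g_i-1)$.
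\end{proof}

\section{Finiteness for knots of bounded Turaev genus}

\begin{theorem}\label{finite}
Fix $t$, and consider the hyperbolic knots of Turaev genus at most $t$.
\begin{enumerate}
\item Up to homeomorphism, only finitely many manifolds occur as the compact side of an acylindrical surface in the complement of such a knot. Up to isometry, only finitely many closed hyperbolic surfaces occur as embedded totally geodesic surfaces.
\item There is a number $A(t)$ such that each of these knot complements contains at most $A(t)$ isotopy classes of acylindrical surfaces.
\end{enumerate}
\end{theorem}

\begin{proof}
An acylindrical surface $F$ in a hyperbolic knot complement $M$ has genus at least 2, and its compact side $X$ is atoroidal. By Theorem \ref{main}, $X$ has an ideal triangulation with fewer than $48t$ tetrahedra, so it belongs to a finite list. If $F$ is totally geodesic, Mostow rigidity for $2X$ shows that $X$ determines the metric on $F$. This proves (1).

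In the proof of (2) all constants depend only on $t$. For each $X$ in the list fix a triangulation and a maximal tree in it. The remaining edges give generators of $\pi_1(X)$.

By Thurston \cite{T2}, the discrete faithful representations of $\pi_1(X)$ in $PSL_2(\mathbb C)$ form a compact set up to conjugacy. So there is a constant $r$ such that, for each $F\subset M$, some point of $\mathbb H^3$ is moved at most $r$ by every generator of $\pi_1(X)\subset\pi_1(M)$. Let $p_F\in M$ be its image. Send all the vertices to $p_F$ and straighten the simplices. This homotopes $X$ into the $r$-neighbourhood of $p_F$. Say that $F$ and $F'$ are {\it close} if $d(p_F,p_{F'})\le2r$.

The group $\pi_1(X)$ is not elementary, so the Margulis lemma bounds the injectivity radius at $p_F$ from below. Hence a bounded number of elements of $\pi_1(M)$ move a lift of $p_F$ by at most $5r$. If $F'$ is close to $F$, then after conjugation the generators for the compact side of $F'$ are among these elements. So the surfaces close to $F$ lie in a bounded number of homotopy classes. Homotopic incompressible surfaces are isotopic \cite{W2}, so they lie in a bounded number of isotopy classes.

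Choose one surface in each isotopy class, and consider a family of them in which no two are close. They can be homotoped to be disjoint, so they can be isotoped to be disjoint \cite{FHS}. Their compact sides are then disjoint or nested.

The union of the outermost compact sides is m-essential, and each has volume at least $v_8$ by \cite{Mi}. By Theorem \ref{main} there are fewer than $48t$ of them. Each belongs to our finite list, so by Kneser--Haken finiteness it contains a bounded number of disjoint non-parallel incompressible surfaces. The family therefore has bounded size. Every surface is close to a member of a maximal such family, and (2) follows.
\end{proof}

\section{Acylindrical surfaces in closed braid complements}

\begin{theorem}\label{braids}
There is a braid $\beta$, on some number $b$ of strings, with the following property. For every prime $n>b$, the closure of $\beta^n$ is a knot whose exterior contains an acylindrical surface of genus $2n+1$.
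\end{theorem}

Let $A$ be an unknot, and fibre its complement by discs, which we call pages. A graph with one vertex and three oriented loops is {\it braided} about $A$ if each loop is positively transverse to the pages, including at the vertex.

\begin{lemma}\label{axis}
There is a braided graph $\Gamma$ whose exterior $X$ is hyperbolic with totally geodesic boundary, and such that $A$ is not homotopic in $X$ into $\partial X$.
\end{lemma}

\begin{proof}
By Myers \cite{My}, a ball contains three arcs whose exterior is irreducible, $\partial$-irreducible, atoroidal and has no essential annuli. Collapsing the complementary ball to a vertex gives a graph $\Gamma$. Its exterior $X$ is hyperbolic with totally geodesic boundary \cite{T1}. Put a neighbourhood of the vertex in braided position, and braid the rest by Alexander's trick.

Take a base point on $A$, and let $a\in\pi_1(X)$ be the class of $A$. The standard meridians $x_1,\dots,x_l$ in a page generate $\pi_1(X)$. They are non-trivial, since $\partial X$ is incompressible. Pull the $i$-th string close to $A$ and wind it $k$ more times around $A$. This iterated Markov stabilization is an isotopy of $\Gamma$ to another braided position, and it replaces $a$ by $ax_i^k$. So we may assume that $a\ne1$.

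The universal cover of $X$ is bounded by a locally finite family of planes in $\mathbb H^3$ with disjoint circles at infinity. The stabilizers of different planes intersect trivially. Each $x_i$ preserves one of these planes, $\Pi_i$. The $\Pi_i$ are not all equal, because the $x_i$ generate $\pi_1(X)$. So $a\Pi_i\ne\Pi_i$ for some $i$.

Let $x^+$ and $x^-$ be the attracting and repelling fixed points of this $x_i$. Then $ax^+\ne x^-$, and the axes of the elements $ax_i^k$ converge to the geodesic from $x^-$ to $ax^+$. Suppose that every $ax_i^k$ preserves a boundary plane. By local finiteness one plane occurs infinitely often, and its circle contains both $x^-$ and $ax^+$. This plane then equals both $\Pi_i$ and $a\Pi_i$, a contradiction. So some $ax_i^k$ is not conjugate into $\pi_1(\partial X)$.
\end{proof}

Let $Y$ be a thin neighbourhood of $\Gamma$, and $F=\partial Y$. The handlebody $Y$ is the union of a cylinder around the vertex and three tubes, each going from a disc in the top of the cylinder to a disc in the bottom.

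In the cylinder take nine disjoint monotone {\it strands}, one from each bottom disc to each top disc. Join their ends by three monotone arcs in each tube so as to form a knot $K$. This is possible because the cyclic word $112132233$ contains each ordered pair of letters once. The knot $K$ is a closed braid about $A$. The strands connect the six discs in the pattern of the graph $K_{3,3}$, an idea borrowed from Manning \cite{Mn}.

\begin{lemma}\label{inside}
$Y-K$ is hyperbolic with totally geodesic boundary.
\end{lemma}

\begin{proof}
Let $\mathcal D$ consist of one meridian disc in each tube. Cutting $Y$ along $\mathcal D$ gives a ball $B$, with six discs in its boundary and nine strands forming a braid. In particular each strand is unknotted and $B-K$ has free fundamental group. The manifold $Y-K$ is irreducible, as $K$ is not contractible in $Y$.

Let $E$ be a properly embedded disc in $B-K$ whose boundary meets at most two of the six discs. Deleting two vertices from $K_{3,3}$ leaves a connected graph, so the discs missed by $\partial E$ all lie on one side of $E$. The other side, the {\it small side}, contains at most one strand. It contains none if $\partial E$ meets at most one disc.

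It follows that $\mathcal D-K$ is incompressible and $\partial$-incompressible. A compressing disc for $F$ could then be moved into $B$, where its boundary would be trivial. So $F$ is incompressible.

Let $R$ be an essential torus, or an essential annulus with boundary in $F$. Minimize first $\partial R\cap\partial\mathcal D$ and then $R\cap\mathcal D$. The arcs and circles of $R\cap\mathcal D$ are then essential in both $R$ and $\mathcal D-K$.

\medskip
{\sl Case 1: $R\cap\mathcal D$ contains arcs.}

The arcs cut $R$ into rectangles. If a rectangle had both its arcs in the same one of the six discs, its small side would contain no strand. It would meet that disc in the band between the two arcs, and meet $F$ in two bigons. This contradicts the minimality of $\partial R\cap\partial\mathcal D$.

So each rectangle joins two different discs, and its small side contains exactly one strand. An arc separates the three punctures of a disc into one and two, and the small side is the side with one. Hence the small side of the next rectangle contains the next strand of $K$.

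Thus every strand lies in a small side. Small sides containing different strands are disjoint, and each meets $F$ in a band joining the same two discs as its strand. This embeds $K_{3,3}$ in the sphere $\partial B$, which is impossible.

\medskip
{\sl Case 2: $R\cap\mathcal D$ contains no arcs.}

As $B-K$ contains no incompressible torus, $R$ meets $B$ in incompressible annuli. Such an annulus $Q$ cuts $B$ into a ball $T$, which meets $\partial B$ in two discs, and a knot exterior $O$. If $O$ contains no strand, then $\pi_1(O)$ is free, so $O$ is a solid torus and $Q$ is $\partial$-parallel. This would make $R$ inessential or reduce $R\cap\mathcal D$. So $O$ contains a strand.

Suppose that both curves of $\partial Q$ lie in $F$. By connectedness all six discs lie in $O$, so $\partial Q$ is trivial in $F$, a contradiction.

Suppose that one curve lies in $F$ and the other in a disc $d$. The second curve encloses a puncture, whose strand lies in $T$. Then the other five discs all lie in $T$. No strand has both ends in $d$, so $O$ contains no strand, a contradiction.

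Hence $R$ is a torus. The two curves of $\partial Q$ are not nested in one disc, for then $O$ would again contain no strand. So $T\cap\partial B$ lies in at most two of the six discs, and $T$ contains exactly one strand. This strand is unknotted in $T$. As this holds for every $Q$, the torus $R$ is parallel to $\partial N(K)$, a contradiction.

\medskip
An essential annulus with a boundary curve on $\partial N(K)$ would give an essential annulus with both ends on $F$, an essential torus, or a Seifert fibration of $Y-K$. So there is none, and the lemma follows from \cite{T1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{braids}]
Let $K$ be the closure of the $b$-string braid $\beta$, and let $n>b$ be prime. As $b\ge9$, $n$ is odd. The $n$-fold cyclic cover of $S^3$ branched along $A$ is $S^3$. Let $K_n$, $Y_n$, $F_n$ and $X_n$ be the preimages of $K$, $Y$, $F$ and $X$.

Then $K_n$ is the closure of $\beta^n$, and it is a knot because $n$ is prime to $b$. So $Y_n$ is connected, and $F_n$ has genus $2n+1$. The manifold $Y_n-K_n$ is an unbranched cover of $Y-K$. By Lemma \ref{inside} it has incompressible boundary and no essential annuli.

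The manifold $X_n$ is irreducible, being a submanifold of $S^3$ with connected boundary. Its boundary is incompressible, because $\pi_1(F_n)$ injects into $\pi_1(X)$. It is not Seifert fibred, and it is not an $I$-bundle over a closed surface.

Suppose that $X_n$ contains an essential annulus. The characteristic submanifold can be chosen invariant under the deck group \cite{MS}, so there is an essential annulus $R$ that is equal to or disjoint from each of its translates. A non-trivial map of odd order on an annulus has no fixed points, so $R$ misses the preimage of $A$.

Hence $R$ covers an embedded incompressible annulus in $X$ disjoint from $A$. This annulus is $\partial$-parallel in $X$. By Lemma \ref{axis}, the solid torus of the parallelism does not contain $A$. So the parallelism lifts, and $R$ is $\partial$-parallel in $X_n$, a contradiction. Thus $F_n$ is acylindrical.
\end{proof}

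\begin{corollary}
The genus of an acylindrical surface in a knot exterior is not bounded in terms of the bridge number or the braid index. The linear dependence on $m$ and $t$ in Theorems \ref{edges} and \ref{main} cannot be improved.
\end{corollary}

\begin{proof}
The knots $K_n$ have bridge number and braid index at most $b$. They have diagrams with $O(n)$ crossings, so $m$ and $t$ are $O(n)$. The surface $F_n$ has genus $2n+1$, and $\Vol(X_n)\ge2nv_8$ by \cite{Mi}.
\end{proof}

\begin{remark}
We do not expect the constant $48$ to be optimal, and the proofs give no explicit values for $A(t)$ or $b$. By \cite{IO}, the least bridge number for which the genus is unbounded is at least $4$. We have not determined it.
\end{remark}

\end{document}
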